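\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{framed}
\newcounter{algorithm}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}
\crefname{algorithm}{Algorithm}{Algorithms}
\setlist[enumerate]{topsep=5pt,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Random Bypasses: Optimal Flow Expansion in\\ Decompositions of Bounded-Degree Graphs}
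\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
We build expanders by adding vertices to a cluster as well as cutting them away. A low-diameter cluster is given a sparse system of short, randomly matched paths through the rest of the graph, which we call \emph{bypasses}. This leads to randomized polynomial-time algorithms with the following guarantees.
\begin{enumerate}[leftmargin=*,label=\arabic*.]
\item For every fixed $\eps>0$, a bounded-degree graph can be split into $\Omega(1/\log n)$-flow expanders by deleting an $\eps$ fraction of its edges. This is optimal. The best previous bound, due to Anand (2026), was $\Omega(1/(\log n\log\log n))$, and no better bound was known even existentially.
\item A regular graph of any degree can be split, at the same cost, into induced subgraphs that route every permutation with vertex congestion $O(\log n)$.
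\item If the expanders may overlap in one percent of the vertices, then bounded-degree graphs have $\phi$-flow-expander decompositions with the optimal overhead $O(\log n)$ for every $\phi\ge\exp(-\log^{1/4}n)$.
\end{enumerate}
The first and third results extend to arbitrary graphs if clusters may borrow a few edges from outside. For disjoint clusters our dependence on $\eps$ is quadratic, so overhead $O(\log n)$ for all graphs and all $\phi$ remains open.
\end{abstract}

\clearpage
\setcounter{tocdepth}{1}
\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}
An expander decomposition deletes a few edges of a graph so that every remaining component is well connected. The idea arose in property testing for bounded-degree graphs~\cite{GR99} and in clustering~\cite{KVV04}, and it now underlies many fast graph algorithms~\cite{ST11,SW19}. Applications to routing~\cite{Rac02,CKS05} need a strong kind of connectivity. A graph is a \emph{$\phi$-flow expander} if it can route, with edge congestion $1/\phi$, every multicommodity demand in which the total demand of each vertex is at most its degree. The basic quantitative question is how large $\phi$ can be when an $\eps$ fraction of the edges may be deleted. The ratio $\eps/\phi$ is the \emph{overhead} of the decomposition.

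If only conductance is required, then repeatedly removing sparsest cuts gives overhead $O(\log n)$, which is best possible. This procedure is not efficient, and approximate sparsest cuts~\cite{ARV09} raise the overhead to $O(\log^{3/2}n)$. For flow expansion there is a further obstacle, unrelated to running time. A graph that routes badly may have no correspondingly sparse cut, and the flow-cut gap of Leighton and Rao~\cite{LR99} leads to overhead $O(\log^2 n)$.

These bounds were improved only recently. Bansal, Jambulapati, and Saranurak~\cite{BJS26}, building on~\cite{BKS24}, obtained overhead $\log n\cdot\exp(O(\sqrt{\log\log n}))$ for flow expansion. Anand~\cite{Ana26} lowered this to $O(\log n\log\log n)$ with a greedy form of Seymour's region growing~\cite{Sey95}. He left the last factor open, and proposed to remove it through a conjectured sharper flow-cut gap. A similar gap remains for single-tree cut sparsifiers, where quality $O(\log n)$ exists but the best polynomial-time construction loses a factor $O(\sqrt{\log\log n})$~\cite{Haj26}.

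The question has been open even in its most basic form. \emph{Can one delete one percent of the edges of a cubic graph so that every component routes, up to a constant factor, as well as a cubic expander on $n$ vertices?}

\paragraph{Our contribution.}
We show that one can, and in polynomial time. We do not prove the conjectured flow-cut gap. Instead we avoid the cuts for which it would be needed. When a cluster routes badly and no economical cut is in sight, we \emph{enlarge} it with a sparse family of short paths through the surrounding graph. The paths join random pairs of places in the cluster, and they contain only a small fraction as many vertices as the cluster does. We show that whenever this repair fails, it exposes a cut that we can afford.

Throughout, \emph{efficient} means that the algorithm is randomized, is always correct, and runs in expected polynomial time. The input graph has $n\ge2$ vertices and $m$ edges.

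\subsection{Bounded-degree graphs}
\begin{theorem}[Flow-expander decomposition]\label{thm:main}
There is an efficient algorithm that, given a graph $G$ of maximum degree $\Delta$ and $\eps\in(0,1)$, deletes at most $\eps m$ edges so that every remaining component is a $\phi$-flow expander with
\[
\phi=\Omega\Big(\frac{\eps^2}{\Delta^3\log n}\Big).
\]
\end{theorem}
The demands may respect the degrees in $G$, and not only those in the component. For fixed $\eps$ and $\Delta$ we get $\phi=\Omega(1/\log n)$, while graphs of maximum degree three already force $\phi=O(\eps/\log n)$ for small $\eps$ (\cref{app:lower}). As far as we know, even the existence of such a decomposition is new. Flow expansion implies conductance, so in this regime the theorem also attains the classical existential conductance bound in polynomial time; see~\cite{MS18} for how close that bound is to optimal in sparse graphs.

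For fixed $\Delta$, \cref{thm:main} improves on the bound $\phi=\Omega(\eps/(\log n\log\log n))$ of~\cite{Ana26} when $\eps=\omega(1/\log\log n)$. It gives no improvement for smaller $\eps$, or for large $\Delta$.

\subsection{Vertex congestion}
The degree drops out of the bound if congestion is measured at vertices. We call a graph on $N$ vertices a \emph{$T$-router} if it can send $1/N$ units of flow between every ordered pair of vertices, with at most $T$ units through any vertex. A $T$-router can fractionally route every permutation with vertex congestion $2T$.

\begin{theorem}[Router decomposition]\label{thm:router}
There is an efficient algorithm that, given a graph $G$ of maximum degree $\Delta$ and $\eps\in(0,1)$, partitions $V(G)$ so that at most $\eps\Delta n$ edges join different parts and every part induces an $O(\eps^{-2}\log n)$-router. The hidden constant is absolute.
\end{theorem}
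In a regular graph this cuts at most a $2\eps$ fraction of the edges. By averaging, every $d$-regular graph has an induced $O(\eps^{-2}\log n)$-router of average degree at least $(1-2\eps)d$. This can be viewed as a routing counterpart, for regular graphs, of the theorems that find dense sublinear expanders~\cite{Let24}.

\subsection{Small overlap}
The factor $\eps^2$ is the product of two separate budgets, one for the boundary of a cluster and one for its bypasses. If bypass vertices may be shared with other clusters, the two budgets can be chosen independently.

\begin{theorem}[Optimal overhead with small overlap]\label{thm:overlap}
Fix $\Delta$. There is an efficient algorithm that, given a graph $G$ of maximum degree $\Delta$ and $\phi,\eta\in(0,1)$, finds a partition $V_1,\ldots,V_p$ of $V(G)$ and sets $S_i\supseteq V_i$ such that every $G[S_i]$ is a $\phi$-flow expander, $\sum_i|S_i|\le(1+\eta)n$, and the number of edges between different parts $V_i$ is
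\[
O\big(\phi m\,(\eta^{-1}\log n+\log^4(1/\phi))\big).
\]
\end{theorem}
For fixed $\eta$ and $\phi\ge\exp(-\log^{1/4}n)$, the overhead is $O(\log n)$. The lower bound of \cref{app:lower} also applies to overlapping clusters.

\subsection{Arbitrary graphs}
With no degree bound, we obtain the same guarantees when clusters may borrow edges. Given a partition $V_1,\ldots,V_p$ of $V(G)$ and subgraphs $H_1,\ldots,H_p$ of $G$, call an edge $uv$ \emph{settled} if $u,v\in V_i$ and $uv\in E(H_i)$ for some $i$.

\begin{theorem}[Arbitrary graphs]\label{thm:general}
For every graph $G$ and all $\eps,\phi,\eta\in(0,1)$, one can efficiently find a partition and subgraphs as above with either one of the following guarantees.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The $H_i$ are edge-disjoint $\Omega(\eps^2/\log n)$-flow expanders, and at most $\eps m$ edges are unsettled.
\item The $H_i$ are $\phi$-flow expanders with $\sum_i|E(H_i)|\le(1+\eta)m$, and the number of unsettled edges is $O(\phi m(\eta^{-1}\log n+\log^4(1/\phi)))$.
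\end{enumerate}
\end{theorem}
In words, (i) discards an $\eps$ fraction of the edges to obtain disjoint clusters, and each cluster becomes an expander once it is handed its own share of the discarded edges.

\section{Technical Overview}\label{sec:overview}
We describe the argument for constant $\eps$ and $\Delta$. It has two scales: a radius $r=\Theta(\log n/\eps)$ and a target congestion $g=\Theta(r/\eps)$.

\subsection{Which cuts we can afford}
Let $H$ be a component with $N$ vertices. We can afford to cut off a set $S$ whose boundary has $O(|S|\log(N/|S|)/r)$ edges, because the logarithms telescope along the recursion. We call such cuts \emph{profitable}. The rounding in~\cite{Ana26} finds cuts that exceed this price by a factor $\log\log n$.

Ordinary ball growing finds a set $C$ of radius $r$ with $O(\eps|C|)$ boundary edges. This cut need not be profitable, since $C$ may be almost as large as $H$. We can still pay for it once per vertex. So it suffices to turn $C$ into a finished cluster, and we call $C$ the \emph{seed}.

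\subsection{One random jump is enough}
Unless $C$ contains a profitable set of size about $N^{2/3}$, a linear program gives a flow inside $C$, of congestion $O(r)$, that spreads each of many vertices over $\Omega(N^{2/3})$ targets. This is far from uniform mixing. It does become nearly uniform if we spread, jump along a random matching, and spread again. The reason is that the number of pairs reached through one jump, about $N^{4/3}$, is much larger than $N$.

To implement the jump, we choose $M=\Theta(|C|/g)$ \emph{roots} in $C$, each of which can exchange $g$ units of flow with the seed. We then join randomly matched roots by paths, the \emph{bypasses}, each with $O(r)$ vertices outside $C$. Every bypass carries $g$ units. Together they contain $O(Mr)=O(\eps|C|)$ new vertices, so we can add them to the cluster and delete all their other edges. A second-moment computation shows that the enlarged cluster routes a constant fraction of the uniform demand. Pruning then leaves a true router.

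\subsection{Keeping the bypasses apart}
The main difficulty is that every vertex must lie on only $O(1)$ bypasses. Independent rounding of a fractional routing does not achieve this for long paths. We therefore build each bypass from three pieces.

The two outer pieces lead away from the seed. Write $|C|=Ne^{-I}$. If there are no profitable cuts, then sets of size at most $Ne^{-I/4}$ grow at rate $\Omega(I/r)$. So within $O(r)$ steps the seed can send flow to a distribution $\nu$ that is spread over $\Omega(Ne^{-I/4})$ vertices, far more than $|C|$. This is a \emph{single-commodity} flow, so integrality costs nothing. We sample \emph{exits} from $\nu$ and link a constant fraction of them to roots.

The middle pieces join randomly paired exits. We choose them greedily and disjointly. They occupy at most $|C|$ vertices. If they block a constant fraction of all pairs under $\nu$, then deleting their edges pulls apart $\Omega(N^2e^{-I/2})$ pairs that used to be close. We add the logarithms of the ball sizes to our potential, so that this deletion is profitable as well.

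The last step needs $e^{I/2}\gg r$, so the seed must be smaller than $H$ by a factor $\mathrm{poly}(g)$. This is cheap to arrange. It asks for only $O(\log g)$ halvings, and for so few we can tolerate unprofitable cuts.

\paragraph{Earlier ideas that we use.}
Charging a cut to $\log(N/|S|)$ follows~\cite{Sey95,BKS24,BJS26,Ana26}, and the sweep in \cref{lem:heavy} is a vertex version of one in~\cite{LR99,BJS26}. That a random matching or permutation speeds up mixing is known from~\cite{BC88,CD20,HSS22}; here the matching has to be realized inside the given graph. A potential built from logarithms of smoothed ball sizes is used for hop-constrained expanders in~\cite{HRG22}. Our roots play the role of the grouping technique of~\cite{CKS05}, and \cref{lem:linking} is a correlation-gap argument in the style of~\cite{CCPV11}.

\subsection{Organization}
\Cref{sec:prelim} gives definitions and three rounding lemmas. \Cref{sec:decomposition} reduces \cref{thm:main,thm:router,thm:overlap} to one step of the algorithm, \cref{lem:step}. We construct the seed and its roots in \cref{sec:seed}, and the bypasses in \cref{sec:bypass}. \Cref{sec:general} treats arbitrary graphs, and \cref{sec:conclusion} lists open problems. The appendices contain the lower bound and remarks on implementation.

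\section{Preliminaries}\label{sec:prelim}
Graphs are simple, unweighted and undirected, and $\log$ is the natural logarithm. Until \cref{sec:general}, all graphs are subgraphs of a graph $G$ of maximum degree $\Delta\ge1$.

\subsection{Notation}
For $S\subseteq V(H)$, let $\delta_H(S)$ be the set of edges of $H$ leaving $S$. The \emph{cost} of an edge set $F$ is $|F|/\Delta$, and $\partial_H(S)$ is the cost of $\delta_H(S)$. So an edge set that is covered by a vertex set $Z$ costs at most $|Z|$. We write $B_H(u,t)$ for the set of vertices within $t$ edges of $u$.

A \emph{flow} assigns nonnegative weights to directed paths, including paths with a single vertex. Its \emph{value} is the total weight. The \emph{load} of a vertex is the weight of the paths containing it, and the load of the flow is the largest load of a vertex. A flow \emph{routes} the demand $D$ if the $u$--$v$ paths have total weight $D(u,v)$ for every ordered pair $(u,v)$. When we concatenate paths, we shortcut the resulting walk, which increases no load.

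For vertex lengths $\ell\ge0$, let $\dist_\ell(u,v)$ be the least total length of the vertices of a $u$--$v$ path, endpoints included. It satisfies the triangle inequality. Let $d_\ell$ be the shortest-path metric in which the edge $uv$ has length $\ell_u+\ell_v$, and let $B_\ell(u,R)=\{v:d_\ell(u,v)\le R\}$. We have $\dist_\ell(u,v)\le d_\ell(u,v)$ for $u\ne v$, and the total length of all edges is at most $\Delta\sum_v\ell_v$.

\subsection{Routers}
A graph $H$ on $N$ vertices is a $T$-router if it routes the demand $D\equiv1/N$ with load at most $T$. Routers are connected, adding edges preserves the property, and every connected graph on $N$ vertices is an $N$-router.

\begin{lemma}\label{lem:router-expander}
A $T$-router routes, with load at most $2T$, every demand whose row and column sums are at most one. In particular, a $T$-router that is a subgraph of $G$ is a $1/(2\Delta T)$-flow expander, even for demands that respect the degrees in $G$.
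\end{lemma}
\begin{proof}
Send every unit of demand through a uniformly random intermediate vertex. The first legs form a demand that is at most $1/N$ on every pair, and so do the second legs. For the last claim, scale by $\Delta$ and note that an edge carries no more flow than its endpoints.
\end{proof}

Linear programming decides whether a connected graph $H$ on $N$ vertices is a $T$-router. If it is not, the dual gives vertex lengths $\ell\ge0$ with
\begin{equation}\label{eq:dual}
\sum_v\ell_v=N\qquad\text{and}\qquad\sum_{u,v}\dist_\ell(u,v)>TN^2.
\end{equation}

\subsection{Rounding lengths}
The first lemma is standard region growing~\cite{GVY96,CKR04}. It appears for general edge lengths as Lemma~6 of~\cite{BKS24}, and we apply it to $d_\ell$.

\begin{lemma}[Clustering]\label{lem:cluster}
Given a graph $H$, lengths $\ell$, a set $Y\subseteq V(H)$ of terminals and $R>0$, one can efficiently find disjoint sets $X_y\subseteq B_\ell(y,2R)$, $y\in Y$, whose union contains $\bigcup_{y\in Y}B_\ell(y,R)$, such that
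\[
\sum_{y\in Y}\partial_H(X_y)=O\Big(\frac{\log(|Y|+1)}{R}\Big)\sum_v\ell_v.
\]
\end{lemma}

\begin{lemma}[Heavy ball]\label{lem:heavy}
Let $H$ be connected and let $\ell$ satisfy \eqref{eq:dual}. Suppose that some vertex $v$ has $\dist_\ell(v,u)\le T/4$ for at least $\beta N>0$ vertices $u$. Then one can efficiently find a partition of $V(H)$ into nonempty sets $A,\bar A$, and a set $Z$ covering all edges between them, with
\[
|Z|\le\frac4{\beta T}\min\{|A|,|\bar A|\}.
\]
\end{lemma}
\begin{proof}
Let $h(u)=\dist_\ell(v,u)$. The triangle inequality and \eqref{eq:dual} give $\sum_uh(u)>TN/2$. For $t\ge T/4$, put $A_t=\{u:h(u)\le t\}$ and $Z_t=\{u:h(u)-\ell_u\le t<h(u)\}$. Every neighbor of $A_t$ outside $A_t$ lies in $Z_t$. Moreover,
\[
\int_{T/4}^\infty|Z_t|\,dt\le N
\qquad\text{and}\qquad
\int_{T/4}^\infty|\bar A_t|\,dt\ge\sum_u\Big(h(u)-\frac T4\Big)>\frac{TN}4.
\]
So some $t\ge T/4$ has $|Z_t|<(4/T)|\bar A_t|$. Finally, $|\bar A_t|\le N\le|A_t|/\beta$.
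\end{proof}

\begin{lemma}[Small or cheap]\label{lem:crude}
Let $H$ be a connected graph on $N$ vertices that is not a $T$-router, where $T\ge4$, and let $k\ge1$ be an integer. One can efficiently find a nonempty set $S$ such that
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $|S|\le2^{-k}N$ and $\partial_H(S)=O(\log N/T)\,|S|$, or
\item $|S|\le N/2$ and $\partial_H(S)=O(k/T)\,|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $N>T\ge4$, and take $\ell$ as in \eqref{eq:dual}. If \cref{lem:heavy} applies with $\beta=1/4$, then the smaller side of its cut satisfies (b). Otherwise every ball $B_\ell(v,T/4)$ has at most $N/4+1\le N/2$ vertices.

Let $R=T/32$, and call $v$ \emph{light} if $|B_\ell(v,2R)|\le2^{-k}N$. Suppose that at least $N/2$ vertices are light. Apply \cref{lem:cluster} with the light vertices as terminals and radius $R$. The resulting sets have at most $2^{-k}N$ vertices each, cover at least $N/2$ vertices, and have total boundary $O(N\log N/T)$. One of them satisfies (a).

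Otherwise, take a maximal set $Y$ of non-light vertices whose balls of radius $2R$ are disjoint. Then $|Y|\le2^k$, and every non-light vertex is within $4R$ of $Y$. Apply \cref{lem:cluster} to $Y$ with radius $4R$. The resulting sets lie in balls of radius $8R=T/4$, so they have at most $N/2$ vertices each. They cover at least $N/2$ vertices and have total boundary $O(kN/T)$. One of them satisfies (b).
\end{proof}

\section{The Decomposition}\label{sec:decomposition}
Fix integers $r$ and $g$ with
\[
r\ge\log n\qquad\text{and}\qquad g\ge K_0r.
\]
Here $K_0$ is a sufficiently large absolute constant. It is chosen last, and no other constant in \cref{sec:seed,sec:bypass} depends on it. All our results follow from the next theorem.

\begin{theorem}\label{thm:technical}
Let $\xi=\frac{\log n}r+\frac{\log^4g}g$. One can efficiently find each of the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
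\item A partition of $V(G)$ into sets that induce $O(g)$-routers, with $O(\Delta n(\xi+r/g))$ edges between different parts.
\item A partition $V_1,\ldots,V_p$ of $V(G)$ with $O(\Delta n\xi)$ edges between different parts, together with sets $S_i\supseteq V_i$ that induce $O(g)$-routers and satisfy $\sum_i|S_i|\le(1+O(r/g))n$.
\end{enumerate}
\end{theorem}

\subsection{Profitable deletions}
Let $\Lambda=100r$ and $\rho=2r+2\Lambda=202r$. For a spanning subgraph $G'$ of $G$, let $\mathrm{comp}_{G'}(x)$ be the vertex set of the component containing $x$, and define
\[
\Psi(G')=\sum_{x\in V(G)}\big(\log|\mathrm{comp}_{G'}(x)|+\log|B_{G'}(x,\rho)|\big).
\]
We have $0\le\Psi\le2n\log n$, and deleting edges increases none of the terms.

\begin{definition}\label{def:profitable}
A nonempty set $F\subseteq E(G')$ is \emph{profitable} if its cost is at most
\[
\frac{c_1}r\big(\Psi(G')-\Psi(G'-F)\big),
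\]
where $c_1\ge1$ is an absolute constant fixed in the proof of \cref{lem:mixing}.
\end{definition}
Let $H$ be a component of $G'$ with $N$ vertices, and let $\emptyset\ne S\subsetneq V(H)$. Deleting $\delta_H(S)$ lowers the first term of every $x\in S$ by at least $\log(N/|S|)$. Hence $\delta_H(S)$ is profitable whenever
\begin{equation}\label{eq:profitable}
\partial_H(S)\le\frac{c_1}r\,|S|\log\frac N{|S|}.
\end{equation}

\begin{lemma}[One step]\label{lem:step}
Given a component $H$ of $G'$, one can efficiently find either a profitable set of edges of $H$, or sets $\emptyset\ne S^\circ\subseteq S\subseteq V(H)$ such that $H[S]$ is an $O(g)$-router and
\[
|S\setminus S^\circ|=O(r/g)\,|S^\circ|,\qquad\partial_H(S^\circ)=O(\xi)\,|S^\circ|.
\]
\end{lemma}
We prove this lemma in \cref{sec:seed,sec:bypass}.

\subsection{The algorithm}
\begin{framed}
\noindent\refstepcounter{algorithm}\label{alg:decompose}\textbf{Algorithm \thealgorithm} (Decomposition)\\[2pt]
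\textbf{Input:} a graph $G$, the parameters $r$ and $g$, and a mode, (i) or (ii).\\
\textbf{Output:} the sets of the corresponding part of \cref{thm:technical}.
\begin{enumerate}[label=\arabic*:,leftmargin=2.2em,itemsep=1pt,topsep=4pt]
\item Set $G'\leftarrow G$, and mark every vertex as unfinished.
\item \textbf{while} some component $H$ of $G'$ consists of unfinished vertices \textbf{do}
\item \quad Apply \cref{lem:step} to $H$. If it returns a profitable set, delete that set from $G'$.
\item \quad Otherwise, let $X=S$ in mode (i) and $X=S^\circ$ in mode (ii). Output the part $X$ with the router $G[S]$, delete $\delta_H(X)$ from $G'$, and mark $X$ as finished.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of \cref{thm:technical}]
No edge of $G'$ joins a finished vertex to an unfinished one, so the parts form a partition, and every edge between different parts is deleted. Each iteration deletes an edge or finishes a vertex, so there are at most $m+n$ iterations. Since $\Psi$ never increases, the deletions in Line~3 cost at most $2c_1n\log n/r$ in total.

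The sets $S^\circ$ are disjoint in both modes. In mode (ii), Line~4 costs $O(\xi)|S^\circ|$, and the router has $(1+O(r/g))|S^\circ|$ vertices. In mode (i), Line~4 costs at most $\partial_H(S^\circ)+|S\setminus S^\circ|=O(\xi+r/g)|S^\circ|$. Summing over the iterations and multiplying the costs by $\Delta$ proves both claims.
\end{proof}

\begin{proof}[Proof of \cref{thm:router}]
Apply \cref{thm:technical}(i) with $r=\lceil K\log n/\eps\rceil$ and $g=\lceil Kr/\eps\rceil$, for a large constant $K\ge K_0$. Both $\log n/r$ and $r/g$ are at most $\eps/K$, and $\log^4g/g=O(g^{-1/2})=O(\eps/K)$. So at most $\eps\Delta n$ edges are cut, and $g=O(\eps^{-2}\log n)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Set aside the isolated vertices, so that at most $2m$ vertices remain. Apply \cref{thm:router} with $\eps/(2\Delta)$ in place of $\eps$, and delete the edges between different parts. The components are $O(\Delta^2\eps^{-2}\log n)$-routers, and \cref{lem:router-expander} completes the proof.
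\end{proof}

\begin{proof}[Proof of \cref{thm:overlap}]
Again set aside the isolated vertices. Let $g=\lfloor1/(K\Delta\phi)\rfloor$ and $r=\lfloor\eta g/K\rfloor$, for a large constant $K\ge K_0$. If $r<\log n$, then $\phi\log n/\eta=\Omega(1)$, and the partition into single vertices satisfies the claim. Otherwise apply \cref{thm:technical}(ii). Its routers are $\phi$-flow expanders by \cref{lem:router-expander}. They have at most $(1+\eta)n$ vertices in total, and $\xi=O(\phi(\eta^{-1}\log n+\log^4(1/\phi)))$.
\end{proof}

\section{The Seed and Its Roots}\label{sec:seed}
We begin the proof of \cref{lem:step}. Let $H$ be the given component, and let $N=|V(H)|$.

\subsection{Finding the seed}
\begin{lemma}[Seed]\label{lem:seed}
For every integer $k\ge1$, one can efficiently find a nonempty set $C$, contained in a ball $B_H(v,r)$, such that
\[
\partial_H(C)=O\Big(\frac{\log N}r+\frac{k^2}g\Big)|C|,
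\]
and either $H[C]$ is a $g$-router or $|C|\le2^{-k}N$.
\end{lemma}
\begin{proof}
Fix a vertex $v$, and write $B_i=B_H(v,i)$. Since $|B_r|\le N$, some $i<r$ has $|B_{i+1}|\le N^{1/r}|B_i|$. As $\log N\le r$, we get
\[
\partial_H(B_i)\le|B_{i+1}\setminus B_i|\le\frac{2\log N}r|B_i|.
\]
We now refine $B_i$ into pieces, always splitting a disconnected piece into its components. While some piece with more than $2^{-k}N$ vertices is not a $g$-router, apply \cref{lem:crude} to it with $T=g$, cut off the resulting set, and charge the cut to the vertices of that set.

A vertex is charged at most once in case (a), since its piece then has at most $2^{-k}N$ vertices. It is charged at most $k$ times in case (b), since each charge halves its piece. So the cuts cost $O((\log N+k^2)/g)|B_i|$ in total. The boundaries in $H$ of the final pieces sum to at most twice this amount plus $\partial_H(B_i)$. Let $C$ be the piece minimizing $\partial_H(C)/|C|$.
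\end{proof}

Let $k_0=\lceil4\log_2g\rceil$. If $\log_2N\le k_0^2$, apply \cref{lem:seed} with $k=\lfloor\log_2N\rfloor+1$. Then $2^{-k}N<1$, so $H[C]$ is a $g$-router, and $S=S^\circ=C$ satisfies \cref{lem:step}.

If $\log_2N>k_0^2$, apply \cref{lem:seed} with $k=k_0$, and note that $k_0^2/g=O(\log N/r)$. If $H[C]$ is a $g$-router, we are again done. So for the rest of the proof we may assume that $C\subseteq B_H(v,r)$ and
\begin{equation}\label{eq:standing}
N\ge g^{12},\qquad
\partial_H(C)=O\Big(\frac{\log N}r\Big)|C|,\qquad
I:=\log\frac N{|C|}\ge4\log g.
\end{equation}

\subsection{Mixing inside the seed}
Let $s=\lceil N^{2/3}\rceil$, so that $s\ge g^8$.

\begin{lemma}[Mixing]\label{lem:mixing}
One can efficiently find either a profitable set, or a set $X\subseteq C$ with $|X|\ge|C|/200$ and a flow $f$ in $H[C]$ of load at most $g$, routing a demand $P$ on $X\times C$ with
\[
\sum_yP(x,y)=1,\qquad P(x,y)\le\frac{200}s,\qquad\sum_xP(x,y)\le200
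\qquad(x\in X,\ y\in C).
\]
\end{lemma}
\begin{proof}
Maximize the value of a flow in $H[C]$ subject to three constraints: each vertex sends and receives at most one unit in total, each ordered pair is sent at most $1/s$, and the load is at most $r$.

Suppose that the optimum is at least $|C|/100$. Let $X$ be the set of vertices that send at least $1/200$; then $|X|\ge|C|/200$. Discard the flow from all other sources, and scale the flow from each $x\in X$ to one unit. This multiplies each weight by at most $200$, and $200r\le g$.

Suppose instead that the optimum is below $|C|/100$. Duality gives nonnegative $a_x$, $z_{xy}$ and $\ell_v$ such that, with distances taken in $H[C]$,
\[
a_x+a_y+z_{xy}+\dist_\ell(x,y)\ge1\quad(x,y\in C),
\qquad
\sum_xa_x+\frac1s\sum_{x,y}z_{xy}+r\sum_v\ell_v<\frac{|C|}{100}.
\]
Call $x$ \emph{good} if $a_x\le1/4$ and $\sum_yz_{xy}\le s/4$, and \emph{bad} otherwise. At most $0.04|C|$ vertices are bad. For a good $x$, at most $s$ vertices $y$ have $z_{xy}\ge1/4$, and every other good $y\ne x$ has $d_\ell(x,y)>1/4$. So $B_\ell(x,1/4)$ contains at most $s+1$ good vertices.

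Apply \cref{lem:cluster} in $H[C]$, with the good vertices as terminals and radius $1/8$. The resulting sets cover all good vertices. By \eqref{eq:standing}, their boundaries in $H$ sum to $O(|C|\log N/r)$. Discard the sets in which most vertices are bad; this loses at most $0.04|C|$ good vertices. The remaining sets cover at least $0.92|C|$ vertices and have at most $2(s+1)$ vertices each. So one of them, say $S$, is nonempty and has
\[
\partial_H(S)=O\Big(\frac{\log N}r\Big)|S|
\qquad\text{and}\qquad
\log\frac N{|S|}\ge\frac{\log N}4.
\]
We choose $c_1$ large enough that this implies \eqref{eq:profitable}.
\end{proof}

From now on we assume the second outcome. Note that $|C|\ge s/200$, since a vertex of $X$ sends one unit and at most $200/s$ to each target. Put $M=\lfloor|X|/(4g)\rfloor$. As $s\ge g^8$, we have $M\ge2$ and
\begin{equation}\label{eq:M}
\frac{|C|}{1600}\le gM\le\frac{|C|}4.
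\end{equation}

\subsection{Roots}
Each vertex of $X$ spreads one unit of flow, while a bypass has to carry $g$ units. We therefore gather the flow at $M$ roots. Splitting a spanning tree would do this for bounded degree. The following argument works for every degree.

\begin{lemma}[Roots]\label{lem:roots}
One can efficiently find distinct vertices $q_1,\ldots,q_M\in C$, functions $\alpha_j:C\to[0,1]$, and probability distributions $p_j$ on $C$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\sum_x\alpha_j(x)=g$ for every $j$, and $\alpha(x):=\sum_j\alpha_j(x)\le1$ for every $x$. A flow in $H[C]$ of load at most $2g$ sends $\alpha_j(x)$ from $q_j$ to $x$, for all $j$ and $x$.
\item $p_j(y)\le200/s$ and $\sum_jp_j(y)\le200/g$ for every $y$. A flow in $H[C]$ of load at most $3g$ sends $g\,p_j(y)$ from $q_j$ to $y$, for all $j$ and $y$.
\end{enumerate}
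\end{lemma}
\begin{proof}
We find vertex-disjoint paths $Q_1,\ldots,Q_M$ in $H[C]$, one at a time. The path $Q_j$ will meet at least $g$ and at most $2g$ units of what remains of $f$. We then remove the vertices of $Q_j$, together with all flow paths that meet it. So at every stage the remaining flow lies in the remaining graph and has value at least $|X|-2gM\ge|X|/2$.

To find the next path, take a depth-first search forest of the remaining graph. Call a vertex \emph{big} if its subtree has at least $s/800$ vertices. Every edge joins a vertex to one of its ancestors. Hence a path that starts at $x$ and avoids the big vertices stays in the maximal subtree that contains $x$ and has no big vertex. That subtree has fewer than $s/800$ vertices, so $x$ sends at most $1/4$ along such paths. It follows that at least $|X|/4$ units of the remaining flow meet a big vertex.

The big vertices with no big child have disjoint subtrees, so there are at most $800|C|/s$ of them. The tree paths leading down to them cover all big vertices. One of these paths therefore meets at least $|X|s/(3200|C|)\ge g$ units of flow. Let $Q_j$ be its shortest prefix that meets at least $g$ units. Since $f$ has load at most $g$, this prefix meets at most $2g$ units.

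Let $q_j$ be the first vertex of $Q_j$. Keep exactly $g$ units of the flow removed with $Q_j$, and let $\alpha_j(x)$ be the amount of it that starts at $x$. Different indices $j$ use disjoint portions of $f$, so $\alpha\le1$. To send $\alpha_j(x)$ from $q_j$ to $x$, follow $Q_j$ to the flow path, and then follow that path backwards. The disjoint paths $Q_j$ contribute load at most $g$, and so do the flow paths. This proves (i).

For (ii), put $p_j(y)=\frac1g\sum_x\alpha_j(x)P(x,y)$. Both bounds follow from \cref{lem:mixing} and $\alpha\le1$. To route these amounts, continue the flow of (i) from each $x$ along $\alpha(x)$ times the flow that $f$ sends from $x$. This adds load at most $g$.
\end{proof}

\section{Bypasses}\label{sec:bypass}
We now join the roots through $H$. Let
\[
N_1=\big\lceil(N^3|C|)^{1/4}\big\rceil=\big\lceil Ne^{-I/4}\big\rceil.
\]

\subsection{Leaving the seed}
\begin{lemma}[Escape]\label{lem:escape}
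One can efficiently find either a profitable set, or a flow $f^*$ in $H$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item All its paths start at roots, each root sends at most one unit, the load is at most $3$, and the value $\lambda$ satisfies $M/10\le\lambda\le M$.
\item Every path has at most $\Lambda$ vertices outside $C$, and it ends within $\Lambda$ edges of $C$.
\item The distribution $\nu$ of the endpoint of a path, chosen with probability proportional to its weight, satisfies $\nu(y)\le10/N_1$ for every $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider flows in $H$ in which each $x\in C$ sends at most $\alpha(x)$, no other vertex sends anything, each vertex receives at most $gM/N_1$, and the load is at most $g$. A unit of flow on a path with $t$ vertices earns $\Lambda-t$. Maximize the total earnings.

Suppose that the optimum is at least $\Lambda gM/10$. Discard the paths with more than $\Lambda$ vertices. The remaining flow has value at least $gM/10$. Prepend the flow of \cref{lem:roots}(i), scaled down at each $x$ to the amount that $x$ sends, and divide everything by $g$. The result satisfies (i)--(iii).

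Suppose instead that the optimum is below $\Lambda gM/10$. Duality gives nonnegative $a_x$, $b_y$ and $\ell_v$ such that $h(y)+b_y\ge\Lambda$ for every $y$, where
\[
h(y)=\min_{x\in C}\big(a_x+\dist_{1+\ell}(x,y)\big),
\]
and such that
\begin{equation}\label{eq:escape-dual}
\sum_x\alpha(x)a_x+\frac{gM}{N_1}\sum_yb_y+g\sum_v\ell_v<\frac{\Lambda gM}{10}.
\end{equation}
Let $U_t=\{y:h(y)\le t\}$. We show that one of these sets, with $\Lambda/4\le t\le3\Lambda/4$, satisfies \eqref{eq:profitable}.

\emph{Sizes.} For $x\in C$ we have $h(x)\le a_x+1+\ell_x$. Using \eqref{eq:escape-dual}, $\alpha\le1$, $\Lambda\ge100$ and $g\ge10$, we get
\[
\sum_x\alpha(x)h(x)\le\frac{\Lambda gM}{10}+gM+\frac{\Lambda M}{10}\le\frac{\Lambda gM}8.
\]
So $U_{\Lambda/4}$ carries at least half of the total weight $gM$ of $\alpha$, and $|U_{\Lambda/4}|\ge gM/2$. In the other direction, every $y\in U_{3\Lambda/4}$ has $b_y\ge\Lambda/4$. By \eqref{eq:escape-dual}, $|U_{3\Lambda/4}|\le0.4N_1\le Ne^{-I/4}$.

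\emph{Growth.} Assume, for a contradiction, that
\begin{equation}\label{eq:expanding}
\partial_H(U_t)>\frac I{4r}|U_t|\qquad\text{for all }t\in[\Lambda/4,3\Lambda/4].
\end{equation}
A neighbor $v\notin U_t$ of $U_t$ has $h(v)\le t+1+\ell_v$. Hence
\[
\partial_H(U_t)\le|U_{t+1}|-|U_t|+\zeta(t),
\qquad\text{where }\zeta(t)=|\{v:t+1<h(v)\le t+1+\ell_v\}|.
\]
Now $\int\zeta(t)\,dt\le\sum_v\ell_v\le\Lambda M/10$. So $\zeta(t)\le M$ on a subset of $[\Lambda/4,3\Lambda/4-1]$ of measure at least $\Lambda/2-1-\Lambda/10\ge\Lambda/3$. For such $t$ we have $\zeta(t)\le I|U_t|/(8r)$, because $|U_t|\ge gM/2$, $g\ge16r$ and $I\ge1$. Together with \eqref{eq:expanding} and $I\le\log n\le r$, this gives
\[
\log|U_{t+1}|-\log|U_t|\ge\log\Big(1+\frac I{8r}\Big)\ge\frac I{16r}.
\]
The left-hand side is nonnegative for all $t$. Integrating it over $[\Lambda/4,3\Lambda/4-1]$ and using \eqref{eq:M}, we obtain
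\[
\frac{\Lambda I}{48r}\le\log\frac{|U_{3\Lambda/4}|}{|U_{\Lambda/4}|}\le\log\frac{2N}{gM}\le I+\log3200\le2I.
\]
This contradicts $\Lambda=100r$. So \eqref{eq:expanding} fails for some $t$. Since $\log(N/|U_t|)\ge I/4$, that set satisfies \eqref{eq:profitable}.
\end{proof}

We assume again that no profitable set was found, and round $f^*$. For a sequence $y=(y_1,\ldots,y_t)$ of vertices, a \emph{linking} is a family of paths that join distinct roots to vertices $y_i$ with distinct indices $i$, such that every vertex lies on at most three of the paths. The \emph{score} of a path is $2\Lambda$ minus its number of vertices outside $C$. Let $\sigma(y)$ be the largest total score of a linking. An optimal linking can be found by a minimum-cost flow computation, and we fix a deterministic rule for choosing one.

\begin{lemma}[Linking]\label{lem:linking}
Let $y_1,\ldots,y_M$ be independent samples from $\nu$. The optimal linking has at least $M/40$ paths in expectation. Its paths always contain at most $2\Lambda M$ vertices outside $C$.
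\end{lemma}
\begin{proof}
The second claim holds because the optimal score is nonnegative. For the first, we view linkings as integral circulations. Replace each vertex $v$ by an arc $v^-v^+$ of capacity $3$, with score $-1$ if $v\notin C$ and $0$ otherwise. Each edge $uv$ gives uncapacitated arcs $u^+v^-$ and $v^+u^-$. Add a source with a unit arc to every $q_j^-$, a sink with a unit arc of score $2\Lambda$ from every $y_i^+$, and an uncapacitated arc from the sink to the source.

Fix $y_1,\ldots,y_t$, and let $f_t$ be an optimal integral circulation, of score $\sigma_t=\sigma(y_1,\ldots,y_t)$. Let $\gamma(v)=\sigma(y_1,\ldots,y_t,v)-\sigma_t\ge0$. Now add, for every $v$, a \emph{new} uncapacitated arc of score $2\Lambda$ from $v^+$ to the sink. By \cref{lem:escape}, $f^*$ is a circulation in the enlarged network. It puts $\lambda\nu(v)$ on the new arc at $v$, and it has score at least $\Lambda\lambda$.

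Decompose $f^*-f_t$ into simple cycles of the residual network of $f_t$. Each cycle enters the sink at most once, so it contains at most one new arc. A cycle with no new arc has score at most zero, since $f_t$ is optimal. Along a cycle with the new arc at $v$ we can push a whole unit, since residual capacities are integral. The result is feasible for $(y_1,\ldots,y_t,v)$, so the cycle has score at most $\gamma(v)$. These cycles have total weight $\lambda\nu(v)$. Therefore
\[
\Lambda\lambda-\sigma_t\le\lambda\sum_v\nu(v)\gamma(v)\le M\,\E[\sigma_{t+1}-\sigma_t\mid y_1,\ldots,y_t].
\]
By induction, $\E[\Lambda\lambda-\sigma_M]\le(1-1/M)^M\Lambda\lambda$, and so $\E\sigma_M\ge(1-1/e)\Lambda M/10\ge\Lambda M/20$. Each path scores at most $2\Lambda$, which proves the claim.
\end{proof}

\subsection{The algorithm}
For $Z\subseteq V(H)$, call a pair $(u,v)$ \emph{blocked by $Z$} if $H-Z$ has no $u$--$v$ path with at most $\rho$ edges. In particular, the pair is blocked if $u$ or $v$ lies in $Z$. Let $c_2=12800\cdot3\cdot200^2$.

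\begin{framed}
\noindent\refstepcounter{algorithm}\label{alg:bypass}\textbf{Algorithm \thealgorithm} (Random bypasses)\\[2pt]
\textbf{Input:} the component $H$, the seed $C$, the roots $q_j$ with their distributions $p_j$, and $\nu$.\\
\textbf{Output:} a profitable set, or a family of bypasses and a demand $D$.
\begin{enumerate}[label=\arabic*:,leftmargin=2.2em,itemsep=1pt,topsep=4pt]
\item Sample $y_1,\ldots,y_M,y'_1,\ldots,y'_M$ from $\nu$ and a uniform permutation $\pi$ of $[M]$, all independently. Set $Z\leftarrow\emptyset$.
\item Compute the optimal linkings of $y$ and of $y'$. Set $u_i=p_j$ if $y_i$ is linked to $q_j$, and $u_i=0$ if $y_i$ is not linked. Define $u'_i$ from $y'$ in the same way.
\item \textbf{for} $i=1,\ldots,M$ \textbf{do}
\item \quad If a pair drawn from $\nu\times\nu$ is blocked by $Z$ with probability more than $1/3200$, \textbf{return} the edges of $H$ incident to $Z$.
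\item \quad If $(y_i,y'_{\pi(i)})$ is not blocked by $Z$, take a shortest path between them in $H-Z$, chosen by a fixed rule, and add its vertices to $Z$. Call it the \emph{middle path} of $i$.
\item Let $J$ be the set of indices $i$ that have a middle path and for which $y_i$ and $y'_{\pi(i)}$ are both linked. For $i\in J$, these three paths together form the \emph{bypass} of $i$.
\item Set $D(x,w)=g\sum_{i\in J}u_i(x)\,u'_{\pi(i)}(w)$ for $x,w\in C$.
\item If $|J|\ge M/6400$ and $\sum_{x,w}D(x,w)^2\le c_2$, \textbf{return} the bypasses and $D$. Otherwise go back to Line~1.
\end{enumerate}
\end{framed}

\subsection{Analysis}
\begin{lemma}[Blocking is profitable]\label{lem:blocking}
An edge set returned in Line~4 is profitable.
\end{lemma}
\begin{proof}
Call the set $F$. By \eqref{eq:M}, its cost is at most $|Z|\le(\rho+1)M\le|C|$.

The seed lies in a ball of radius $r$, and the support of $\nu$ lies within $\Lambda$ edges of the seed. So any two vertices of the support are within $\rho$ edges of each other in $H$. If such a pair $(u,v)$ is blocked and $u\ne v$, then $v$ leaves the ball of radius $\rho$ around $u$ when $F$ is deleted. Each pair has probability at most $100/N_1^2$, and the pairs with $u=v$ have total probability at most $10/N_1\le1/6400$. Hence at least $N_1^2/640000$ ordered pairs are separated in this way.

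A ball has at most $N$ vertices, so losing $t$ of them lowers the logarithm of its size by at least $t/N$. By \eqref{eq:standing}, the potential therefore drops by at least
\[
\frac{N_1^2}{640000\,N}\ge\frac{|C|\,e^{I/2}}{640000}\ge\frac{|C|\,g^2}{640000}\ge r|C|.
\]
So $F$ is nonempty, and its cost is at most $1/r$ times the drop.
\end{proof}

\begin{lemma}[Success]\label{lem:success}
Each pass through \cref{alg:bypass} returns with probability at least $1/12800$.
\end{lemma}
\begin{proof}
\emph{The number of bypasses.} Let $J_0$ be the set of indices $i$ for which $y_i$ and $y'_{\pi(i)}$ are both linked. The two linkings and $\pi$ are independent, so \cref{lem:linking} gives $\E|J_0|\ge(M/40)^2/M=M/1600$.

Let $L$ be the number of indices at which Line~5 is reached and the pair is blocked. The pairs $(y_i,y'_{\pi(i)})$ are independent samples from $\nu\times\nu$. The set $Z$ at step $i$ depends only on the earlier pairs, and not on the linkings. So the test in Line~4 gives $\E L\le M/3200$. The variable $|J_0|-L$ is at most $M$ and has expectation at least $M/3200$. Hence it is at least $M/6400$ with probability at least $1/6400$. If the pass does not return in Line~4, then $|J|\ge|J_0|-L$.

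\emph{The second moment.} Let $\bar D(x,w)=g\sum_{i=1}^Mu_i(x)u'_{\pi(i)}(w)$, so that $D\le\bar D$. Condition on $y$ and $y'$, and use the Euclidean norm on $\mathbb{R}^C$. A linking uses each root at most once, so \cref{lem:roots}(ii) gives
\[
\|u_i\|^2\le\frac{200}s\qquad\text{and}\qquad\Big\|\sum_iu_i\Big\|^2\le\frac{200M}g,
\]
and the same bounds hold for $u'$. For $i\ne i'$, the pair $(\pi(i),\pi(i'))$ is uniform among pairs of distinct indices. All the vectors are nonnegative, so
\[
\begin{aligned}
\E_\pi\sum_{x,w}\bar D(x,w)^2
&=g^2\sum_{i,i'}\langle u_i,u_{i'}\rangle\,\E_\pi\langle u'_{\pi(i)},u'_{\pi(i')}\rangle\\
&\le g^2M\Big(\frac{200}s\Big)^2+\frac{g^2}{M(M-1)}\Big(\frac{200M}g\Big)^2\le3\cdot200^2.
\end{aligned}
\]
The last step uses $M\ge2$ and $g^2M\le gN\le s^2$. By Markov's inequality, the sum exceeds $c_2$ with probability at most $1/12800$. Subtracting this from $1/6400$ proves the lemma.
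\end{proof}

\begin{lemma}[A dense demand]\label{lem:dense}
Suppose that \cref{alg:bypass} returns in Line~8. Let $C^+$ be the union of $C$ and the bypasses, and let $N^+=|C^+|$. Then $|C^+\setminus C|\le151(r/g)|C|$. Moreover, for an absolute constant $c\in(0,1)$, the graph $H[C^+]$ has a flow of load at most $13g$ and value at least $cN^+$ that sends at most $1/N^+$ between each ordered pair.
\end{lemma}
\begin{proof}
By \cref{lem:linking} and \eqref{eq:M}, the bypasses contain at most $(4\Lambda+\rho+1)M\le151(r/g)|C|$ vertices outside $C$. In particular, $N^+\le2|C|$.

We first route $D$. Suppose that the bypass of $i\in J$ joins $q_j$ to $q_{j'}$. Collect $g\,p_j(x)$ from each $x$ at $q_j$, send these $g$ units along the bypass, and distribute them from $q_{j'}$ according to $p_{j'}$, independently of their origin. Each root occurs at most once at either end. So by \cref{lem:roots}(ii), collecting and distributing contribute load at most $3g$ each. A vertex lies on at most three paths of each linking and on at most one middle path. The total load is therefore at most $13g$.

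By \eqref{eq:M}, the total of $D$ is $g|J|\ge c'|C|$, where $c'=1/(6400\cdot1600)$. Let $K=2c_2/c'$. The entries of $D$ larger than $K/|C|$ sum to at most $c_2|C|/K=c'|C|/2$. Discard these entries, and divide the others by $2K$. Every entry is now at most $1/(2|C|)\le1/N^+$, and the total is at least $c'N^+/(8K)$.
\end{proof}

\subsection{Pruning}
It remains to pass from a constant fraction of the uniform demand to all of it.

\begin{lemma}[Pruning]\label{lem:pruning}
Let $H^+$ be a graph on $N^+$ vertices with a flow as in \cref{lem:dense}. One can efficiently find a set $S$ such that $|S|\ge cN^+/2$, $H^+[S]$ is an $O(g)$-router, and $\partial_{H^+}(S)=O(N^+/g)$.
\end{lemma}
\begin{proof}
Let $L=13g$, $b=1+\log_2(2/c)$ and $T=32bL/c^2$. We maintain a partition of $V(H^+)$ into pieces, always splitting a disconnected piece into its components. For a piece $W$, let $\val(W)$ be the weight of the flow paths contained in $W$. Call $W$ \emph{rich} if $\val(W)\ge c|W|/2$. Since $\val(W)\le|W|^2/N^+$, a rich piece has at least $cN^+/2$ vertices.

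Suppose that a rich piece $W$ does not induce a $T$-router, and let $\ell$ satisfy \eqref{eq:dual} for $H^+[W]$. The flow inside $W$ has total $\ell$-length at most $L|W|$. So at least $c|W|/4$ units of it use paths of length at most $4L/c\le T/4$. These units are spread over at least $c|W|N^+/4\ge c|W|^2/4$ ordered pairs. Hence \cref{lem:heavy} applies with $\beta=c/4$, and we split $W$ along its cut. The cut edges are covered by a set $Z$ whose size is at most $16/(cT)$ times the size of the smaller side.

Only pieces with at least $cN^+/2$ vertices are split in this way, so each vertex lies on the smaller side at most $b$ times. Thus, at all times, the sets $Z$ have total size at most
\[
\frac{16bN^+}{cT}=\frac{cN^+}{2L}.
\]
Every flow path that meets two pieces contains a vertex of one of these sets. So flow of value at least $cN^+/2$ stays inside the pieces, and by averaging some piece is rich. We can therefore continue until a rich piece $S$ induces a $T$-router, which happens after fewer than $N^+$ splits. The sets $Z$ cover the boundary of $S$, so $\partial_{H^+}(S)\le cN^+/(2L)$.
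\end{proof}

\begin{proof}[Proof of \cref{lem:step}]
By the discussion after \cref{lem:seed}, we may assume \eqref{eq:standing}. Apply \cref{lem:mixing,lem:roots,lem:escape}, and then run \cref{alg:bypass}. By \cref{lem:success}, it makes $O(1)$ passes in expectation. If any of these steps returns an edge set, that set is profitable (for the last step, by \cref{lem:blocking}), and we are done.

Otherwise, apply \cref{lem:pruning} to $H^+=H[C^+]$, and let $S^\circ=S\cap C$. By \cref{lem:dense} and $g\ge K_0r$,
\[
|S\setminus S^\circ|\le151\frac rg|C|\le\frac c4|C|,
\qquad\text{so}\qquad
|S^\circ|\ge\frac c4|C|.
\]
In particular, $|S\setminus S^\circ|=O(r/g)|S^\circ|$. An edge of $H$ leaving $S^\circ$ either leaves $C$ or ends in $C\setminus S$. Hence
\[
\partial_H(S^\circ)\le\partial_H(C)+\partial_{H^+}(S)=O\Big(\frac{\log N}r+\frac1g\Big)|C|=O(\xi)|S^\circ|.\qedhere
\]
\end{proof}

\section{Arbitrary Graphs}\label{sec:general}
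We reduce to bounded degree by the usual replacement of vertices with expanders. There are absolute constants $\Delta_0$ and $h_0>0$ such that, for every $d\ge1$, one can construct in polynomial time a $d$-vertex graph of maximum degree at most $\Delta_0$ in which every set $A$ of at most $d/2$ vertices has at least $h_0|A|$ leaving edges; see, for example,~\cite{CGL20}.

\begin{proof}[Proof of \cref{thm:general}]
Isolated vertices may be ignored. Let $G^*$ have one vertex, called a \emph{port}, for each incidence of a vertex and an edge of $G$. Join the two ports of every edge, and place an expander as above on the ports of every vertex. Then $G^*$ has $2m$ vertices and bounded degree, and $\log(2m)=O(\log n)$.

Apply \cref{thm:technical} to $G^*$. For claim (i), use mode (i) with the parameters from the proof of \cref{thm:router}, for a small constant multiple of $\eps$. For claim (ii), use mode (ii) with the parameters from the proof of \cref{thm:overlap}; in the trivial case $r<\log(2m)$, leave all edges unsettled. We obtain parts $X_i$ and routers $G^*[S_i]$ with $S_i\supseteq X_i$, where $S_i=X_i$ in mode (i). Let $\chi$ be the number of edges of $G^*$ between different parts.

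Let $H_i$ be the subgraph of $G$ formed by the edges with both ports in $S_i$. In mode (i) these subgraphs are edge-disjoint. In mode (ii) we have $\sum_i|E(H_i)|\le\frac12\sum_i|S_i|\le(1+\eta)m$.

Consider a demand that respects the degrees of $H_i$. Divide the demand of each vertex evenly among the ports of its edges in $H_i$, so that every port has total demand at most one. By \cref{lem:router-expander}, this can be routed in $G^*[S_i]$ with load $O(g)$. Contracting the ports of each vertex turns the routing into one in $H_i$ with edge congestion $O(g)$. So $H_i$ is an $\Omega(1/g)$-flow expander.

Finally, put each vertex $v$ into the part $V_i$ for which $X_i$ contains the most ports of $v$, and call its other ports \emph{stray}. Every other $X_j$ contains at most half of the ports of $v$. So by expansion there are at most $2\chi/h_0$ stray ports in all. An edge of $G$ is settled if its two ports lie in the same part and neither is stray. Hence $O(\chi)$ edges are unsettled, which gives both bounds.
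\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
Random bypasses let us repair a cluster where earlier algorithms had to cut it. For bounded-degree graphs and a constant fraction of deleted edges, this determines the best possible flow expansion, $\Theta(1/\log n)$, and attains it in polynomial time.

We have not obtained overhead $O(\log n)$ with disjoint induced clusters in full generality. Two limitations remain, and they have the same source: a bypass is a single path, and we pay for every edge that leaves it. This costs an extra factor $1/\eps$ when $\eps$ is small, and a factor $\Delta$ in edge congestion when degrees are large. Can the paths be replaced by wider corridors with small boundary? Or does some graph require overhead $\omega(\log n)$ for small $\phi$?

Our algorithm solves multicommodity flow programs and uses randomness. It would also be interesting to obtain \cref{thm:main} deterministically, or in almost-linear time.

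\appendix
\section{The Lower Bound}\label{app:lower}
For completeness, we include the standard example of a subdivided expander.

\begin{lemma}\label{lem:lower}
There is a constant $c_0>0$ such that, for every integer $t\ge1$, there are arbitrarily large graphs $G$ of maximum degree three with the following property. After any $c_0m/t$ or fewer edges are deleted, some component is contained in no subgraph of $G$ that is a $\phi$-flow expander with $\phi>1/(c_0t\log n)$.
\end{lemma}
\begin{proof}
Take a cubic graph on $n_0\ge t$ vertices, with $n_0$ large, in which every set $A$ of at most $n_0/2$ vertices has at least $h|A|$ leaving edges, for a constant $h>0$. Let $G$ be obtained by replacing every edge by a path with $t$ edges. Then $m=3tn_0/2$ and $\log n=\Theta(\log n_0)$.

For small $c_0$, fewer than $hn_0/2$ of these paths lose an edge. By expansion, the intact paths connect more than $n_0/2$ of the original vertices. So some component $W$ has $\Omega(tn_0)=\Omega(m)$ vertices.

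A ball of radius $\frac t2\log_2n_0$ in $G$ has $O(t\sqrt{n_0})$ vertices, so the average distance in $G$ between vertices of $W$ is $\Omega(t\log n)$. The demand $1/|W|$ between all pairs of vertices of $W$ respects the degrees of every subgraph containing $W$. Any routing of it puts a total of $\Omega(mt\log n)$ units of flow on the edges, and so has congestion $\Omega(t\log n)$.
\end{proof}
With $\eps=c_0/t$ this gives $\phi=O(\eps/\log n)$. It applies to \cref{thm:overlap} as well, since $W$ lies in a single part $V_i$. By \cref{lem:router-expander}, the factor $\log n$ in \cref{thm:router} is also necessary.

\section{Implementation}\label{app:implementation}
If $g\ge n$, then every component of $G$ is a $g$-router. So we may assume that $r$ and $g$ are at most $n$.

The linear programs for routers and those in \cref{lem:mixing,lem:escape} are flow problems with vertex capacities and rational data. Each has an equivalent formulation of polynomial size, with one variable per commodity and arc. So optimal primal and dual solutions of polynomial encoding length can be computed in polynomial time, and the flows decompose into polynomially many paths. In particular, $\nu$ is rational. It can be sampled exactly in expected polynomial time, and the probability in Line~4 of \cref{alg:bypass} can be computed exactly by breadth-first search.

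The algorithm never evaluates $\Psi$. Whenever a proof shows that some member of a family has a small ratio of boundary to size, we take the member with the smallest ratio. The sweeps in \cref{lem:heavy,lem:escape} involve only $O(n)$ distinct sets. All other tests compare rational numbers.
\end{document}
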